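\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Pogorelov's estimate with the optimal exponent]{Pogorelov's estimate with the optimal exponent for generated Jacobian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Pogorelov's interior second derivative estimate in its classical scale invariant form, with the optimal exponent one, for generated Jacobian equations satisfying the weak Ma--Trudinger--Wang condition. A standard convexity of the domain of the generating function is assumed, but no barrier, monotonicity or smallness condition. We also remove both supplementary hypotheses from Trudinger's estimate for the second boundary value problem. For general Monge-Amp\`ere type equations in dimensions $n\ge3$, we show that neither the barrier nor the monotonicity hypothesis can be omitted, and that the exponent cannot be taken below $n-1$.
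\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is Pogorelov's interior estimate, together with its global counterpart, for equations of Monge-Amp\`ere type,
\begin{equation}\label{MATE}
\det[D^2u-A(\cdot,u,Du)]=B(\cdot,u,Du),
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$. The symmetric matrix $A$ and the positive function $B$ are $C^2$ functions of $(x,u,p)$ in an open set $\U$, which is convex in $p$. We write $w=w[u]$ for the matrix in brackets and $[w^{ij}]$ for its inverse. We call $u$ elliptic if $w>0$ and degenerate elliptic if $w\ge0$. The basic hypothesis, due to \cite{MTW,TW} and necessary for regularity in optimal transportation by \cite{Loe}, is that $A$ is \emph{regular}:
\begin{equation}\tag{A3w}
A_{ij,p_kp_l}\,\xi_i\xi_j\pi_k\pi_l\ge0\quad\text{whenever }\xi\cdot\pi=0 .
\end{equation}

Let $u$ be an elliptic solution and $u_0$ a degenerate elliptic supersolution, with $u<u_0$ in $\Omega$ and $u=u_0$ on $\partial\Omega$. When $A=0$ and $u_0$ is affine, Pogorelov \cite{Pog} proved that
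\begin{equation}\label{pog}
\sup_\Omega\,(u_0-u)^\beta|D^2u|\le C
\end{equation}
with $\beta=1$. Extensions to regular $A$ were given by Liu and Trudinger \cite{LT}, by Jiang and Trudinger \cite{JT14} and by Trudinger \cite{T21,T23}. The most general of these is \cite[Theorem 2.1]{T23}. It yields \eqref{pog} for a large exponent $\beta$, depending on the data, under two further hypotheses. There must be a barrier $\phi$ with
\begin{equation}\label{barrier}
\mathcal L\phi:=w^{ij}\big(D_{ij}\phi-A_{ij,p_k}D_k\phi\big)\ge w^{ii}-C',
\end{equation}
and either $D_uA>-\delta_1I$ or $\operatorname{diam}\Omega<\delta_2$, for small constants $\delta_1,\delta_2$. The global estimate
\begin{equation}\label{global}
\sup_\Omega|D^2u|\le C\big(1+\sup_{\partial\Omega}|D^2u|\big)
\end{equation}
of \cite{TW,JT14} also rests on \eqref{barrier}. For generated Jacobian equations, which include those of optimal transportation and near field optics, barriers were constructed in \cite{JT14} when $A$ is monotone in $u$. In \cite{T23} monotonicity is avoided by means of the strict convexity theorems of Guillen and Kitagawa \cite{GK} and Rankin \cite{Ra21}, at the cost of additional global hypotheses. Estimates in the interior of small normalized sections occur in \cite{LTW,Ra22}. In a different direction, the smoothness required of $B$ when $A=0$ has recently been lowered in \cite{HLT}.

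One would like \eqref{pog} to hold with $\beta=1$ and without the further hypotheses. We show that this is true for generated Jacobian equations and false in general. For a generated Jacobian equation and a $g$-affine function $u_0=g_0$, our main result, Theorem \ref{main}, is the scale invariant estimate
\[
\sup_\Omega\,(g_0-u)|D^2u|\le C\sup_\Omega|Dg_0-Du|^2 .
\]
It implies \eqref{pog} with $\beta=1$ for $g$-convex $u_0$. To our knowledge the exponent one is new even for optimal transportation under A3w. The theorem assumes that certain $g$-segments remain in the domain of the generating function. Without that assumption we still obtain \eqref{pog} for some $\beta$, and also \eqref{global}.

In Section 2 we formulate these estimates and prove those which do not involve the optimal exponent. The proof of Theorem \ref{main} is completed in Section 3. In Section 4 we remove hypotheses (i) and (ii) from \cite[Theorem 3.1]{T23}, on the second boundary value problem. Section 5 contains the counterexamples for general regular $A$.

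\section{Pogorelov estimates}

We use the framework of \cite{T14}. Let $g=g(x,y,z)\in C^4(\Gamma)$, where $\Gamma\subset\R^n\times\R^n\times\R$ is a domain whose slices in $z$ are intervals. Put $\sigma=(y,z)$, $a=-g_z$ and $Q=g_y/a$. In Sections 2--4 we assume A3w together with the following conditions.
\begin{itemize}
\item[A1:] The map $(x,\sigma)\mapsto(x,g,g_x)$ is one-to-one from $\Gamma$ onto $\U$.
\item[A2:] $a>0$ and $\det Q_x\ne0$.
\item[A1*:] For each $\sigma$, the map $Q(\cdot,\sigma)$ is one-to-one.
\end{itemize}
We also assume that \eqref{MATE} is a generated Jacobian equation, that is, $A(x,g,g_x)=g_{xx}$. We identify $\Gamma$ with $\U$ through the $C^3$ diffeomorphism in A1. The one-jet of $u$ at $x$ is then a point $(x,\sigma(x))$, and the $y$ component of $\sigma(x)$ is denoted by $Tu(x)$.

The dual generating function is defined by $g^*(x,y,g(x,y,z))=z$, and $\Gamma^*$ is its domain. The functions $g(\cdot,\sigma)$ are called $g$-affine. A $g$-segment for $\sigma$ is a curve which $Q(\cdot,\sigma)$ maps to a line segment.

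As in \cite[Section 3]{T23}, we fix domains $\Omega_0,\Omega^*$ and an open interval $J$ with $\Omega_0\times\Omega^*\times J\subset\subset\Gamma^*$. We consider elliptic solutions $u\in C^4(\Omega)\cap C^0(\bar\Omega)$ such that
\begin{equation}\label{range}
\Omega\subset\Omega_0,\qquad Tu(\Omega)\subset\Omega^*,\qquad u(\Omega)\subset J .
\end{equation}
By the \emph{data} we mean $n,g,B,\Omega_0,\Omega^*$ and $J$. The letters $c,C$ denote positive constants depending only on the data, and $\approx$ means comparability with such constants. For the interior estimates, $g_0=g(\cdot,\sigma_0)$ is a $g$-affine function, $\sigma_0=(y_0,z_0)$, with
\begin{equation}\label{section}
y_0\in\Omega^*,\quad g_0(\Omega)\subset J,\quad \eta:=g_0-u>0\ \text{in }\Omega,\quad\eta=0\ \text{on }\partial\Omega .
\end{equation}
Note that $|D\eta|\le C$. For the optimal exponent we use one more condition.
\begin{itemize}
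\item[(H)] There are a point $x_*$ and a compact set $\Gamma_0\subset\Gamma$ such that each $x\in\Omega$ is joined to $x_*$ by a $g$-segment $\{x_t\}$ for $\sigma(x)$, with $(x_t,\sigma(x))\in\Gamma_0$.
\end{itemize}
When (H) is used, $\Gamma_0$ is counted among the data. The condition holds if $\Omega_0$ is $g$-convex with respect to each $\sigma(x)$ and $g(\Omega_0,\sigma(x))\subset J$. In optimal transportation it follows from the usual $c$-convexity of $\Omega_0$ with respect to $\Omega^*$. It is automatic when $\operatorname{diam}\Omega$ is small.

\begin{theorem}\label{main}
Assume \eqref{range}, \eqref{section} and (H). Then
\begin{equation}\label{sharp}
\sup_\Omega\eta\,|D^2u|\le C\sup_\Omega|D\eta|^2 .
\end{equation}
Condition (H) may be omitted if $\sup_\Omega|D\eta|$ is less than a positive constant depending only on the data.
\end{theorem}

\begin{theorem}\label{crude}
Assume \eqref{range}.
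\begin{itemize}
\item[(i)] If $u\in C^2(\bar\Omega)$, then \eqref{global} holds.
\item[(ii)] If \eqref{section} holds and $h=\sup_\Omega\eta$, then for some $\beta$ depending only on the data,
\[
\sup_\Omega\eta^\beta|D^2u|\le Ch^{\beta-1}\sup_\Omega|D\eta|^2 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{range}. Let $u_0\in C^0(\bar\Omega)$ satisfy $u<u_0$ in $\Omega$, $u=u_0$ on $\partial\Omega$ and $u_0(\Omega)\subset J$. Suppose that $u_0$ is $g$-convex, in the sense that at each point of $\Omega$ it is supported on $\bar\Omega$ by some $g(\cdot,y_0,z_0)$ with $y_0\in\Omega^*$. Then \eqref{pog} holds for some $\beta$ depending only on the data. Under (H) it holds with $\beta=1$.
\end{corollary}

The corollary follows at a point $x_0$ by taking a support $g_0$ of $u_0$ at $x_0$ and applying the theorems in the component of $\{u<g_0\}$ which contains $x_0$.

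The exponent one is optimal, already for $\det D^2u=1$. Indeed, take $g_0=0$ and
\[
u=\frac{x_1^2}{2x_2}+\frac{x_2^3}6-x_2+\frac12\sum_{i>2}x_i^2\quad\text{in }\Omega=\{x_2>0,\ u<0\}.
\]
Then $Du$ is bounded, while $\eta\to0$ and $\eta\,u_{11}\to1$ as $x\to0$ along the $x_2$-axis.

To prepare for the proofs we introduce two families of curves in $\Gamma$. On a \emph{horizontal line}, $\sigma$ is constant and $q=Q(x,\sigma)$ moves along a straight line with unit speed. On a \emph{vertical line}, $(x,u)$ is constant and $p$ moves along a straight line with unit speed. Dots denote derivatives along such lines. Derivatives in $q$ are taken at fixed $\sigma$, derivatives in $p$ at fixed $(x,u)$, and derivatives in $\sigma$ at fixed $x$ unless otherwise stated.

For fixed $\sigma$, let $(\ell f)_{ij}=f_{ij}-A_{ij,p_k}f_k-A_{ij,u}f$, with coefficients evaluated at the jet of $g(\cdot,\sigma)$. Differentiating $A(x,g,g_x)=g_{xx}$ in $z$ and $y$ gives $\ell a=0$ and $\ell(aQ)=0$. Hence on a horizontal line
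\begin{equation}\label{geod}
\ddot x_k+A_{ij,p_k}\dot x_i\dot x_j=2\frac{\dot a}a\,\dot x_k,\qquad
a\,\frac{d^2}{dt^2}\Big(\frac fa\Big)=(\ell f)_{ij}\dot x_i\dot x_j
\end{equation}
for any $C^2$ function $f$. If $f=\bar u-g(\cdot,\sigma)$, then
\begin{equation}\label{ellf}
\ell f=w[\bar u]+A(x,\bar u,D\bar u)-A-A_uf-A_{p_k}f_k .
\end{equation}
Next let the segment from $(x,u,p)$ to $(x,u,\bar p)$ lie in a fixed compact subset of $\U$. Splitting $\bar p-p$ into its parts parallel and orthogonal to $\xi$, we obtain from Taylor's formula and A3w
\begin{equation}\label{mtw}
\big\{A(x,u,\bar p)-A(x,u,p)-A_{p_k}(x,u,p)(\bar p-p)_k\big\}_{ij}\xi_i\xi_j\ge-C|\xi|\,|(\bar p-p)\cdot\xi| .
\end{equation}
These formulae underlie the convexity theory in \cite{T14}. We also use the exponentiation device of \cite{JTY,JT14}. If $f\ge0$ and $\ddot f\ge c-C|\dot f|$, then for any $K$ and all sufficiently large $\Lambda$,
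\begin{equation}\label{exp}
\Phi=e^{\Lambda f}\quad\text{satisfies}\quad\ddot\Phi\ge K(1+|\dot\Phi|).
\end{equation}
This follows from $\ddot\Phi=\Lambda\Phi(\ddot f+\Lambda\dot f^2)$. For bounded $f$ we arrange $f\ge0$ by adding a constant.

The first lemma replaces monotonicity. The solution is compared with a whole family of functions, so that each comparison takes place at equal heights. This is related to the variation of $z$ used in the convexity theory of \cite{T21,JT18}.

\begin{lemma}\label{foliation}
For fixed $y_0$, define functions of $(x,u)$ by
\[
\zeta=g^*(x,y_0,u),\qquad\phi=\zeta+\varepsilon|Q(x,y_0,\zeta)|^2 .
\]
Let $\U_0\subset\U$ be compact. There are positive constants $\varepsilon,c,C$, depending only on $g$ and $\U_0$, with the following property. Suppose that $(x_1,y_0,u_1)\in\Gamma^*$ and that $\U_0$ contains the segment joining $(x_1,u_1,p_1)$ to $(x_1,u_1,g_x(x_1,y_0,\zeta(x_1,u_1)))$. Then at $(x_1,u_1,p_1)$, on every horizontal line,
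\[
\ddot\zeta\ge-C|\dot\zeta|,\qquad\ddot\phi\ge c-C|\dot\phi| .
\]
\end{lemma}

\begin{proof}
For small $\varepsilon\ge0$ we have $\phi_u<0$, so the level set of $\phi$ through $(x_1,u_1)$ is locally the graph of a function $\bar u$. Put $\sigma'=(y_0,\zeta(x_1,u_1))$ and $\chi=|Q(\cdot,\sigma')|^2$. By implicit differentiation, the two-jet of $\bar u$ at $x_1$ agrees up to $O(\varepsilon^2)$ with that of
\[
g(\cdot,\sigma')+\varepsilon\,a(\cdot,\sigma')\big(\chi-\chi(x_1)\big).
\]
Since $\ddot\chi=2$ on the horizontal lines for $\sigma'$, formulae \eqref{geod} and \eqref{ellf} give $w[\bar u](x_1)\ge c\varepsilon I$.

Now let $(x_1,\sigma)$ correspond to $(x_1,u_1,p_1)$, and put $f=\bar u-g(\cdot,\sigma)$. Then $f(x_1)=0$, so \eqref{geod}--\eqref{mtw} give $\ddot f\ge c\varepsilon-C|\dot f|$ at $x_1$ on the horizontal lines for $\sigma$. On these lines $\phi-\phi(x_1,u_1)=mf$, where $m$ is an average of $-\phi_u$ and hence a positive $C^2$ function. Thus $\ddot\phi\ge c\varepsilon-C|\dot\phi|$. Taking $\varepsilon=0$ gives the first assertion, and fixing a small $\varepsilon>0$ gives the second.
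\end{proof}

By \eqref{range} and the convexity of $\U$ in $p$, the lemma applies at every jet of $u$, for any $y_0\in\Omega^*$.

The usual Pogorelov computation produces an error $-Cw^{ii}$. This error disappears if second derivatives are measured in the variable $q$. Accordingly, let $\lambda(x)$ be the largest eigenvalue of
\[
\hat w=a^{-1}(Q_x^{-1})^t\,w\,Q_x^{-1},
\]
with $a$ and $Q_x$ evaluated at $(x,\sigma(x))$. Since $\det w\ge c$, we have $\lambda\approx1+|D^2u|$.

\begin{lemma}\label{maxp}
There is a constant $K$, depending only on the data, with the following property. Let $0<\kappa\le1$ and $M>0$. Let $\Theta=e^\Phi$ be a positive $C^2$ function near $(x_1,\sigma(x_1))$ which satisfies, at that point,
\begin{itemize}
\item[(a)] $\ddot\Theta\ge0$ on horizontal lines;
\item[(b)] $\ddot\Phi\ge K\kappa^{-1}(\kappa^{-1}+|\dot\Phi|)$ on vertical lines;
\item[(c)] $\kappa^{-1}|\Theta_q|+|\Theta_\sigma|+|(\Theta_p)_q|\le M\Theta$.
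\end{itemize}
If $\lambda(x)\Theta(x,\sigma(x))$ has a local maximum at $x_1$, then $\lambda(x_1)\le C\kappa^2M$.
\end{lemma}

\begin{proof}
After a rotation of $y$ we have $\hat w(x_1)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1=\lambda$. Put $W=\hat w_{11}$. Then $\log W+\Phi$ has a local maximum at $x_1$, and we use only the resulting first and second derivative conditions. These involve just the four-jets of $g$ and $u$. We may therefore replace $g$ and $u$ by their Taylor polynomials of degree four, provided that we use A3w only at the point and \eqref{MATE} only up to $o(|x-x_1|^2)$. In this way no derivatives are lost in the following normalization, which is of the kind used in \cite{FKM,LTW,Ra21}.

With $\sigma_1=\sigma(x_1)$, put
\[
\tilde x=Q(x,\sigma_1),\qquad\tilde u=\frac{u-g(x,\sigma_1)}{a(x,\sigma_1)},\qquad\tilde g=\frac{g(x,\sigma)-g(x,\sigma_1)}{a(x,\sigma_1)} .
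\]
The functions $Q$ and $\sigma(x)$ are unchanged. Both $a$ and the bilinear form $w$ are divided by $a(x,\sigma_1)$, so $\hat w$ is also unchanged. The new gradient variable is affine in $p$, and $A$ transforms like $w$ up to terms affine in $p$. Hence A3w is preserved, and (b) is preserved with $cK$ in place of $K$.

Dropping tildes, we now have
\[
g=x\cdot(y-y_1)-(z-z_1)+O(|\sigma-\sigma_1|^2).
\]
Therefore $A=O(u^2+|p|^2)$, and $W=w_{kl}\xi_k\xi_l$ with $\xi(x,u,p)=e_1+O(|u|+|p|)$. The horizontal lines for $\sigma_1$ are the straight lines in $\{u=0,\,p=0\}$. At $x_1$ we have $u=0$, $Du=0$ and $D^2u=\operatorname{diag}(\lambda_i)$.

Put $L=\sum_i\lambda_i^{-1}D_{ii}$ and $b=\log B$. All the following formulae hold at $x_1$, with partial derivatives in the coordinates $(x,u,p)$. We have $D_iw_{kl}=u_{ikl}$ and $D_{ii}w_{kl}=u_{iikl}-\lambda_i^2A_{kl,p_ip_i}$. Differentiating the equation once gives $Lu_k=b_{x_k}+\lambda_kb_{p_k}$. So for any function $f(x,u,p)$, evaluated on the jet of $u$,
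\begin{equation}\label{Lf}
\begin{split}
D_if&=f_{x_i}+\lambda_if_{p_i},\\
Lf&=\sum_i\big\{\lambda_i^{-1}f_{x_ix_i}+2f_{x_ip_i}+\lambda_if_{p_ip_i}+f_u+f_{p_i}(b_{x_i}+\lambda_ib_{p_i})\big\}.
\end{split}
\end{equation}
In particular $D_i\xi=O(\lambda_i)$ and $L\xi=O(\lambda)$. Differentiating the equation twice gives
\[
Lw_{11}=\sum_{i,j}\frac{u_{1ij}^2}{\lambda_i\lambda_j}+\lambda^2\sum_i\frac{A_{ii,p_1p_1}}{\lambda_i}-\sum_i\lambda_iA_{11,p_ip_i}+b_{p_k}u_{11k}+O(\lambda^2),
\]
and $A_{ii,p_1p_1}\ge0$ for $i>1$ by A3w. Also
\[
LW\ge Lw_{11}-C\sum_{i,j}|u_{1ij}|-C\lambda^2 .
\]
For $i,j>1$ we use $C|u_{1ij}|\le u_{1ij}^2/(\lambda_i\lambda_j)+C^2\lambda^2$, and arrive at
\[
LW\ge\frac{u_{111}^2}{\lambda^2}+2\sum_{i>1}\frac{u_{11i}^2}{\lambda\lambda_i}-C\sum_i|u_{11i}|-C\lambda^2 .
\]
With $\theta_i=D_i\log W$ we have $u_{11i}/\lambda=\theta_i+O(\lambda_i)$. Hence
\begin{equation}\label{jacobi}
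L\log W\ge\sum_{i>1}\frac{\theta_i^2}{\lambda_i}-C\sum_i|\theta_i|-C\lambda .
\end{equation}

Now put $X_i=\Phi_{x_i}$ and $P_i=\Phi_{p_i}$. By (a), $\Phi_{x_ix_i}\ge-X_i^2$. By (c),
\[
|X_i|\le C\kappa M,\qquad|\Phi_u|+|P_i|\le CM,\qquad\Phi_{x_ip_i}\ge-X_iP_i-CM .
\]
So \eqref{Lf} gives
\[
L\Phi\ge\sum_i\Big\{-\frac{X_i^2}{\lambda_i}-2X_iP_i+\lambda_i\big(\Phi_{p_ip_i}-C|P_i|\big)\Big\}-CM .
\]
At the maximum, $\theta_i=-X_i-\lambda_iP_i$. For $i>1$, the first two terms in braces are therefore cancelled by $\theta_i^2/\lambda_i$ in \eqref{jacobi}. Adding the two inequalities and using (b) with $K$ large, we find
\begin{align*}
0&\ge\sum_i\lambda_i\big(\Phi_{p_ip_i}-C|P_i|\big)-\frac{X_1^2}\lambda-2X_1P_1-C\lambda-CM\\
&\ge\Big(\frac\lambda{\kappa^2}-CM\Big)(1+\kappa|P_1|)-\frac{C\kappa^2M^2}\lambda .
\end{align*}
This implies $\lambda\le C\kappa^2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crude}]
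(i) Fix $y_0\in\Omega^*$, take $\phi$ from Lemma \ref{foliation}, and put
\[
\Phi=e^{\Lambda_1|p|^2}+e^{\Lambda_2\phi}.
\]
The second term is constant on vertical lines, so by \eqref{exp} we can choose $\Lambda_1$ to satisfy (b) with $\kappa=1$. We then choose $\Lambda_2$ so that $\ddot\Phi\ge0$ on horizontal lines. Lemma \ref{maxp} bounds $\lambda$ at an interior maximum of $\lambda e^\Phi$, and \eqref{global} follows.

(ii) We may replace $z_0$ by $z_0+\varepsilon'$ and $\Omega$ by a component of the new set $\{u<g_0\}$, letting $\varepsilon'\to0$ at the end. So we assume, here and in Section 3, that $u$ is a $C^4$ function near $\bar\Omega$. Put
\[
r=|\sigma-\sigma_0|,\qquad\kappa=\min\Big\{1,\ \sup_{x\in\Omega}|\sigma(x)-\sigma_0|\Big\}.
\]
At the jets of $u$ we have $r\approx\eta+|D\eta|$, by A1. Since $\eta=0$ on $\partial\Omega$, it follows that $\kappa\approx\sup|D\eta|$ and $\eta\le Cr\le C\kappa$.

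For any given $K'$ there is a function $\Psi$ such that, at the jets of $u$,
\begin{equation}\label{Psi}
\begin{gathered}
\ddot\Psi\ge K'\kappa^{-1}(\kappa^{-1}+|\dot\Psi|)\quad\text{on vertical lines},\\
|\Psi|+|\Psi_q|+|\Psi_{qq}|+\kappa|\Psi_\sigma|+\kappa|(\Psi_p)_q|\le C,
\end{gathered}
\end{equation}
where $C$ depends also on $K'$. To see this, note that $|\dot\sigma|\ge c$ and $|\ddot\sigma|\le C$ on vertical lines. Hence there is $\kappa_0\in(0,1)$ such that the second derivative of $r^2$ is at least $c$ when $r\le\kappa_0$. If $\kappa\le\kappa_0$, we take $\Psi=\exp(\Lambda r^2/\kappa^2)$ and apply \eqref{exp} in the variable $t/\kappa$. If $\kappa>\kappa_0$, we take $\Psi=\exp(\Lambda|p|^2)$.

Take $K'=K$, and put
\[
\Theta=(\zeta-z_0)^\beta e^{\Phi_0},\qquad\Phi_0=\Psi+e^{\Lambda_2\phi}.
\]
Note that $\zeta-z_0\approx\eta$. Condition (b) holds by \eqref{Psi}, because $\zeta$ and $\phi$ are constant on vertical lines.

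On a horizontal line, write $Y=\dot\Theta/\Theta$, and let $C_1$ be the constant in $\ddot\zeta\ge-C_1|\dot\zeta|$. For $\beta\ge4$,
\[
\frac{\ddot\Theta}\Theta\ge Y^2+\ddot\Phi_0-C_1|Y-\dot\Phi_0|-\frac{(Y-\dot\Phi_0)^2}\beta\ge\ddot\Phi_0-C_1|\dot\Phi_0|-\frac{C_1^2}2-\frac{2\dot\Phi_0^2}\beta .
\]
Choose $\Lambda_2$ so that $\ddot\Phi_0\ge(1+C_1+C_1^2)(1+|\dot\Phi_0|)$, and then $\beta\ge2\sup\dot\Phi_0^2$. This gives (a).

Finally, $|\zeta_q|\le Cr$, because $\zeta_q$ vanishes when $\sigma=\sigma_0$. Also $\Theta_p=\Theta\Psi_p$. So (c) holds with $M=C/\eta$. By Lemma \ref{maxp}, $\eta\lambda\le C\kappa^2$ at a maximum point of $\lambda\Theta$. Consequently
\begin{equation}\label{crudelambda}
\eta^\beta\lambda\le C\kappa^2h^{\beta-1}\quad\text{in }\Omega. \qedhere
\end{equation}
\end{proof}

\section{The optimal exponent}

We keep the notation of the last proof. To reach the exponent one, we need a weight $\Theta\approx\eta$ which is convex on horizontal lines. Condition A3w gives only the convexity of the set where $g_0\le g(\cdot,\sigma)$. We shall therefore use the distance from that set, multiplied by a function of $\sigma$ alone. First we show that $r$ is not too small.

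\begin{lemma}\label{height}
There is a constant $C_0$ such that $h\le C_0|\sigma(x)-\sigma_0|$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Put $f=\eta/a(\cdot,\sigma_0)$. The jet of $g_0$ at $x$ is within $C\eta$ of the point with coordinates $(x,y_0,\zeta(x,u))$, which lies over $(x,u(x))$. So \eqref{geod}--\eqref{mtw} and $w>0$ give $\ddot f\le C(f+|\dot f|)$ on the horizontal lines for $\sigma_0$, as long as they stay in $\bar\Omega$. Hence
\begin{equation}\label{gronwall}
f(t)\le e^{Ct}\big(f(0)+|\dot f(0)|\big),
\end{equation}
by Gronwall's inequality applied to $f+\max\{\dot f,0\}$.

Each such line issuing from $x$ reaches $\partial\Omega$ in time at most $C$, because $Q$ is bounded. At the first boundary point $\dot f<0$, for otherwise \eqref{gronwall}, applied backwards, would give $f(x)\le0$. Thus the exit time depends continuously on the direction. The set swept out by these lines is then open and closed in $\Omega$, so it equals $\Omega$. Now \eqref{gronwall} gives $\sup f\le C(f(x)+|Df(x)|)\le C|\sigma(x)-\sigma_0|$.
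\end{proof}

Let $\Omega'=\{x\in\Omega:\eta\le\epsilon h\}$, where $\epsilon>0$ is small in terms of the data. Put $s=\sigma-\sigma_0$, $\tau=y_0-y$ and
\[
F(x,\sigma)=\frac{g_0(x)-g(x,\sigma)}{a(x,\sigma)} .
\]
This is a $C^3$ function in a neighbourhood of fixed size of the jets of $u$. Over $\Omega'$ we have $\eta\le C_0\epsilon r$. Since $z=g^*(x,y,u)$ and $z_0=g^*(x,y_0,u+\eta)$, we have $r\le C(|\tau|+\eta)$. Together with $r\approx\eta+|D\eta|$, this gives
\begin{equation}\label{sizes}
|\tau|\approx|F_q|\approx r\quad\text{at the jets of $u$ over }\Omega'.
\end{equation}

We need an expansion of $F$. Write
\[
F=\tau\cdot q+z-z_0+R,\qquad R=N/a,\qquad N=g(x,\sigma_0)-g(x,\sigma)+g_\sigma(x,\sigma)\cdot s .
\]
Then $N_\sigma=g_{\sigma\sigma}s$ and $N_{\sigma\sigma}=g_{\sigma\sigma}+g_{\sigma\sigma\sigma}s$. By Taylor's formula,
\[
\partial_x^jN=\tfrac12\partial_x^jg_{\sigma\sigma}[s,s]+O(r^3)\ \ (j=0,1),\qquad\partial_x^2N=O(r^2),\qquad\partial_x^3N=O(r).
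\]
Let $G=(g_{\sigma\sigma}/a)_q$, which is a $C^1$ function. Dividing by $a$ and passing to the coordinates $(q,\sigma)$, we obtain in those coordinates
\begin{equation}\label{R}
\begin{gathered}
R_q=\tfrac12G[s,s]+O(r^3),\qquad R_{q\sigma}=G[s,\cdot]+O(r^2),\qquad R_{q\sigma\sigma}=G+O(r),\\
R_{qq}=O(r^2),\qquad R_{qq\sigma}=O(r),\qquad R_{qqq}=O(r).
\end{gathered}
\end{equation}
When $r$ is not small, these merely say that the derivatives concerned are bounded.

Let $(q,\sigma)$ be close to a jet of $u$ over $\Omega'$. By \eqref{sizes} and \eqref{R}, in a ball of fixed radius about $q$ the set $\{F(\cdot,\sigma)=0\}$ is a $C^3$ hypersurface with bounded curvature. Its distance $\delta=\delta(q,\sigma)$ from $q$ satisfies
\[
\delta\approx\eta/r\le C\epsilon ,
\]
where $\eta=g_0(x)-u$ is regarded as a function on $\U$. For small $\epsilon$ the nearest point $q-\delta\nu$ is unique, and it is a $C^2$ function of $(q,\sigma)$. At that point $\nu=F_q/|F_q|$.

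By \eqref{geod}--\eqref{mtw} with $\bar u=g_0$, the form $F_{qq}$ is non-negative on the tangent spaces of the hypersurface. So the set $\{F\le0\}$ is locally convex, and $\delta_{qq}\ge0$. In the coordinates $(q,\sigma)$ we have $\delta_q=\nu$ and $\delta_\sigma=F_\sigma/|F_q|$, the latter evaluated at the nearest point. Differentiating $\nu=F_q/|F_q|$ and using \eqref{R}, we obtain
\begin{equation}\label{delta}
|\delta_q|=1,\qquad0\le\delta_{qq}\le CI,\qquad|\delta_\sigma|+|(\delta_\sigma)_q|\le C/r .
\end{equation}
The last bound remains valid when the $\sigma$-derivative is taken at fixed $x$.

Scaling alone does not control $\delta$ well enough on vertical lines when $r$ is small. The next lemma supplies the finer estimate.

\begin{lemma}\label{vertical}
Let $\mu=\log(|\tau|\delta/\eta)$. At the jets of $u$ over $\Omega'$, on vertical lines,
\[
|\mu|+|\dot\mu|\le C,\qquad|\ddot\mu|\le C\Big(1+\frac\eta{r^2}+\frac{|\dot\sigma^\perp|^2}r\Big),
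\]
where $\dot\sigma^\perp$ is the component of $\dot\sigma$ orthogonal to $s$.
\end{lemma}

\begin{proof}
Let $(q(t),\sigma(t))$ be a vertical line. On it $\eta$ is constant, and $q(t),\sigma(t)$ have bounded first and second derivatives. All estimates are made at $t=0$, and $r$ denotes its value there. Put
\[
V(t)=F_q(q(t),\sigma(t)),\qquad\delta_0=\frac\eta{a|V|},
\]
so that $\mu=\log(\delta/\delta_0)-\log a-\frac12\log(|V|^2/|\tau|^2)$. The term $\log a$ has bounded derivatives. We treat the other two terms in turn.

\emph{The term $\log(\delta/\delta_0)$.} Put $S(v,t)=R_q(q(t)-v,\sigma(t))$. By \eqref{R},
\[
S_v=O(r^2),\qquad S_{vt}=O(r),\qquad S_{tt}(v,0)-S_{tt}(0,0)=O(r+|v|).
\]
We have
\[
F(q(t)-v,\sigma(t))=\frac\eta a-V\cdot v+E,\qquad E=-\int_0^1\{S(\theta v,t)-S(0,t)\}\cdot v\,d\theta .
\]
Rescale by $v=(\eta/r)\hat v$ and $t=r\hat t$, and divide by $\eta$. This produces a function $H=H_0+\hat E$ of $(\hat v,\hat t)$, where $H_0=a^{-1}-r^{-1}V\cdot\hat v$. For $|\hat v|\le C$, the derivatives of $H_0$ up to order two are bounded, and $|(H_0)_{\hat v}|\approx1$. The estimates for $S$ show that $\hat E$ and its derivatives up to order two are $O(\eta)$, except that $\hat E_{\hat t\hat t}=O(\eta+r^2)$.

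We omit hats for the moment. Let $v=d\,\nu$, with $|\nu|=1$, be the point of $\{H(\cdot,t)=0\}$ nearest to the origin, and let $\Pi$ be the projection onto $\nu^\perp$. Differentiating $H=0$ and $H_v=-|H_v|\nu$, we get
\begin{gather*}
\dot d=\frac{H_t}{|H_v|},\qquad\dot v=\dot d\,\nu+d\,\dot\nu,\qquad|H_v|\dot\nu=-\Pi(H_{vt}+H_{vv}\dot v),\\
\ddot d=\frac{H_{tt}+2H_{vt}\cdot\dot v+H_{vv}[\dot v,\dot v]}{|H_v|}+d\,|\dot\nu|^2 .
\end{gather*}
The same formulae hold for $H_0$. Since $H_{vv}=O(\eta)$ is small, we can compare them successively. The values of $\nu,d,\dot d,\dot\nu$ for $H$ and for $H_0$ differ by $O(\eta)$, and the values of $\ddot d$ differ by $O(\eta+r^2)$. For $H_0$ we have $d\approx1$, and $\dot d,\dot\nu,\ddot d$ are bounded. Returning to the original variables, we conclude that $\log(\delta/\delta_0)$ is bounded, its first derivative is $O(\eta/r)$, and its second derivative is $O(1+\eta/r^2)$.

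\emph{The term $\log(|V|^2/|\tau|^2)$.} We have $V=\tau+S(0,t)$. Freeze $G$ at $t=0$. By \eqref{R}, the $j$-th derivative of $S(0,t)-\frac12G[s,s]$ is $O(r^{3-j})$ for $j=0,1,2$. Hence the $j$-th derivative of
\[
\frac{|V|^2}{|\tau|^2}-1-P(s),\qquad\text{where }P(s)=\frac{\tau\cdot G[s,s]}{|\tau|^2},
\]
is $O(r^{2-j})$. Since $\tau$ is linear in $s$, the function $P$ is homogeneous of degree one. It is smooth in the cone $|\tau|\ge c|s|$, where $|DP|\le C$, $|D^2P|\le C/r$ and $D^2P\,s=0$. Therefore $|V|^2/|\tau|^2$ has first derivative $O(1)$ and second derivative $O(1+|\dot\sigma^\perp|^2/r)$. By \eqref{sizes}, the same holds for its logarithm, which is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first claim that $\Psi$ in \eqref{Psi} can be taken to be a function of $\sigma$ alone. For $\kappa\le\kappa_0$, which covers the last assertion of the theorem, this was so in the construction above.

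Otherwise we use (H). The dual function $g^*$ is a generating function, with the roles of $(x,u,p)$ and $(y,z,q)$ interchanged. It satisfies A3w by \cite[Theorem 3.1]{T14}, and its horizontal lines are our vertical lines. Condition (H) is the hypothesis of Lemma \ref{foliation} for $g^*$, with $x_*$ in place of $y_0$. So the function
\[
\phi^*(\sigma)=g(x_*,\sigma)+\varepsilon|g_x(x_*,\sigma)|^2
\]
satisfies $\ddot\phi^*\ge c-C|\dot\phi^*|$ on vertical lines. By \eqref{exp} we can take $\Psi=e^{\Lambda\phi^*}$. This proves the claim.

Next put $h'=h/(2C_0)$ and $\psi(r)=r-h'\log r$. By Lemma \ref{height} we have $h'\le r/2$, so $|\psi|\le C$ and $\frac12\le\psi'\le1$. On a vertical line, $\ddot r=|\dot\sigma^\perp|^2/r+O(1)$ and $\dot r^2+|\dot\sigma^\perp|^2=|\dot\sigma|^2\ge c$. Hence
\[
\frac{d^2}{dt^2}\psi(r)\ge\frac{h'\dot r^2}{r^2}+\frac{|\dot\sigma^\perp|^2}{2r}-C\ge c\Big(\frac h{r^2}+\frac{|\dot\sigma^\perp|^2}r\Big)-C .
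\]
By Lemma \ref{vertical} we can therefore fix $K_1$ and $C_2$ so that, on vertical lines, $\mu+K_1\psi$ has first derivative bounded by $C_2$ and second derivative at least $-C_2$. Choose $\Psi$ with $K'=K+C_2(1+K)$, and put
\[
\Theta=\delta\,|\tau|\,e^{K_1\psi+\Psi}=\eta\,e^{\mu+K_1\psi+\Psi}\approx\eta .
\]

We check the hypotheses of Lemma \ref{maxp} over $\Omega'$. Condition (b) follows from the second expression for $\Theta$ and the choice of $K'$. In the first expression, the factor multiplying $\delta$ depends only on $\sigma$, and its logarithmic gradient is $O(1/r)$. So \eqref{delta} gives (a), as well as
\[
|\Theta_q|=\frac\Theta\delta\le\frac{C\kappa\Theta}\eta,\qquad|\Theta_\sigma|+|(\Theta_\sigma)_q|\le\frac{C\Theta}{r\delta}\le\frac{C\Theta}\eta .
\]
Since $\Theta_p=\Theta_\sigma\sigma_p$, condition (c) holds with $M=C/\eta$.

The function $\lambda\Theta$ tends to zero on $\partial\Omega$. By Lemma \ref{maxp}, it is at most $C\kappa^2$ at any local maximum in $\{0<\eta<\epsilon h\}$. On the set $\{\eta\ge\epsilon h\}$ we have $\eta\lambda\le C\kappa^2$ by \eqref{crudelambda}. Hence $\eta\lambda\le C\kappa^2$ throughout $\Omega$, which is \eqref{sharp}.
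\end{proof}

\begin{remark}
Suppose that $\Omega$ is the section of height $h_0$ about $x_0$, that is, $\sigma_0=\sigma(x_0)-(0,h_0)$. Lemma \ref{height} gives $h\le C_0h_0\le C\eta(x_0)$. So Theorem \ref{crude} yields $|D^2u(x_0)|\le C/h_0$, without (H). This makes explicit the dependence on the modulus of strict convexity in \cite[Theorem 2.2]{T23}. We do not know whether (H) can always be omitted from Theorem \ref{main}.
\end{remark}

\section{Second boundary value problem}

We now consider the boundary condition
\begin{equation}\label{bvp}
Tu(\Omega)=\Omega^* .
\end{equation}
Let $Y(x,u,p)$ be the $y$ component of the point of $\Gamma$ corresponding to $(x,u,p)$. Following \cite{JT18,T23}, we call $\Omega$ uniformly $Y$-convex with respect to $\Omega^*\times J$ if
\[
\big[D_i\gamma_j-A_{ij,p_k}(x,u,p)\gamma_k\big]\xi_i\xi_j\ge\delta_0>0
\]
whenever $x\in\partial\Omega$, $u\in J$ and $Y(x,u,p)\in\Omega^*$. Here $\gamma$ is the outer unit normal and $\xi$ is any unit tangent vector. We call $\Omega^*$ uniformly $Y^*$-convex with respect to $\Omega\times J$ if the sets $\{p:Y(x,u,p)\in\Omega^*\}$ are uniformly convex for $x\in\bar\Omega$ and $u\in\bar J$.

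\begin{theorem}\label{second}
Let $\Omega$ and $\Omega^*$ be $C^4$ domains with $\Omega\times\Omega^*\times J\subset\subset\Gamma^*$. Suppose that $\Omega$ is uniformly $Y$-convex with respect to $\Omega^*\times J$, and that $\Omega^*$ is uniformly $Y^*$-convex with respect to $\Omega\times J$. Then every elliptic solution $u\in C^4(\bar\Omega)$ of \eqref{MATE}, \eqref{bvp} with $u(\Omega)\subset J$ satisfies
\[
\sup_\Omega|D^2u|\le C,
\]
where $C$ depends only on $n,g,B,\Omega,\Omega^*$ and $J$.
\end{theorem}

\begin{proof}
We use \cite[Theorem 3.1]{JT14}, in the form recorded after Theorem 3.1 of \cite{T23}. It states that, under the present hypotheses, the estimate holds provided there is a barrier satisfying \eqref{barrier}. The constant then depends also on $C'$ and on the $C^1$ norm of the barrier.

Fix $y_0\in\Omega^*$. By Lemma \ref{foliation} and \eqref{exp}, for any $K_0$ there is a function $\Phi=e^{\Lambda\phi}$ of $(x,u)$ such that $\ddot\Phi\ge K_0(1+|\dot\Phi|)$ on horizontal lines, at the jets of $u$. Put $\varphi(x)=\Phi(x,u(x))$. By \eqref{geod}, for large $K_0$,
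\[
\big(D_{ij}\varphi-A_{ij,p_k}D_k\varphi\big)\dot x_i\dot x_j=\ddot\Phi-2\frac{\dot a}a\dot\Phi+\Phi_uw_{ij}\dot x_i\dot x_j\ge|\dot x|^2-Cw_{ij}\dot x_i\dot x_j .
\]
The direction of $\dot x$ is arbitrary, so $\mathcal L\varphi\ge w^{ii}-nC$. Also $|\varphi|_{C^1}\le C$.
\end{proof}

This is \cite[Theorem 3.1]{T23} without its hypotheses (i) and (ii). We need no larger $g$-convex domain, no injectivity of $Tu$, no global $g$-convexity of $u$ and no restriction on its supports. In particular, these need not be verified along the homotopy when the estimate is used in the existence proof of \cite{JT18}, as in \cite[Section 4]{T23}.

\section{Counterexamples}

Finally we return to general regular $A$, and show that the preceding results depend on the generating function.

\begin{theorem}\label{examples}
Let $n\ge3$. In each of the following statements, $A$ is smooth and affine in $(u,p)$, hence regular, and $B$ is smooth and positive. The function $u$ is a smooth elliptic solution, $u<u_0$ in $\Omega$, $u=u_0$ on $\partial\Omega$, $w[u_0]\ge0$ and $\det w[u_0]=0$. In the families, the domains, the $C^1$ norms of $u$ and $u_0$, and the local $C^2$ norms of $A$ and $\log B$ are uniformly bounded.
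\begin{itemize}
\item[(i)] There is a family, with the common barrier $|x|^2/2$, for which \eqref{pog} fails for every $\beta$.
\item[(ii)] There is a family, with $D_uA=0$, for which \eqref{pog} fails for every $\beta$, and \eqref{global} also fails.
\item[(iii)] For each $\beta<n-1$ there is a single Lipschitz solution, with $D_uA=0$, $B=1$ and the barrier $|x|^2/2$, such that $\sup_\Omega(u_0-u)^\beta|D^2u|=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i) and (ii) adapt Pogorelov's singular solution \cite{Pog}. Write $x=(x',x_n)$ and $\alpha=2-2/n$. Let $U=U(\rho)$, $\rho=|x'|$, be the smooth radial solution in $\R^{n-1}$ of
\[
m\det D^2U=1,\qquad U(0)=1,
\]
where $m=U$ in case (i) and $m=1+\rho U'$ in case (ii). Equivalently,
\[
(U')^{n-1}=(n-1)\int_0^\rho\frac{t^{n-2}}{m(t)}\,dt .
\]
Since $m$ is increasing, the solution is global and $(U')^{n-1}\ge\rho^{n-1}/m$. In both cases this gives $m\ge c\rho^\alpha$, and the integral equation then gives $U'\le C\rho^{\alpha-1}$. For $\rho\ge1$ it follows that
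\[
m\approx U\approx\rho^\alpha,\qquad U'\approx\rho^{\alpha-1},\qquad U''\approx\rho^{\alpha-2}.
\]
Put $u=\varepsilon^\alpha U(|x'|/\varepsilon)$, with $\varepsilon$ small. The set $\{u<1\}$ is a cylinder of radius comparable to one. In it $Du$ is bounded, and on its boundary $D^2u$ is bounded. On its axis, $u=\varepsilon^\alpha$ and $u_{11}=\varepsilon^{-2/n}$.

For (i), take $A=-u\,e_n\otimes e_n$, $B=1$, $u_0=\cos x_n$ and $\Omega=\{|x_n|<\pi/2,\ u<u_0\}$. Then $\det w[u]=1$, $w[u_0]=0$ and $\mathcal L(|x|^2/2)=w^{ii}$. At the origin, $u_0-u\to1$ and $|D^2u|\to\infty$ as $\varepsilon\to0$.

For (ii), take $A=-(\varepsilon^\alpha+x'\cdot p')\,e_n\otimes e_n$, $B=1$ and $u_0=1$, and let $x_n$ range over $\R/\mathbb Z$. Again $\det w[u]=1$, and $\Omega=\{u<1\}$ is a solid torus. We transfer the equation to $\R^n$ by a fixed smooth embedding of a larger solid torus. The new matrix $A$ is still affine in $p$ and independent of $u$, and $B$ becomes the square of a Jacobian. Both estimates fail as $\varepsilon\to0$.

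For (iii), fix $\beta_0$ with $\max\{\beta,n-2\}<\beta_0<n-1$, and put
\[
\gamma=\tfrac12(\beta_0+n-1),\qquad\mu=\tfrac12(\gamma+\beta_0).
\]
Then $1<\mu<\gamma<\mu+1$. Fix $\theta_*$ with $\gamma/\mu<\theta_*<(\gamma-1)/(\mu-1)$. For a large constant $m$, let $U(\rho)$ be the even solution, with $U(0)=1$, of
\begin{equation}\label{ode}
\big[\gamma(\gamma-1)U-\mu(\mu-1)\rho U'\big]U''=(\gamma-\mu)^2U'^2+\frac1{(\gamma-1)U+m\rho U'} .
\end{equation}
We claim that $\theta=\rho U'/U$ stays below $\theta_*$. As long as it does, the bracket in \eqref{ode} is comparable to $U$, and $U''>0$. So the claim also gives global existence. From \eqref{ode},
\begin{equation}\label{theta}
\big[\gamma(\gamma-1)-\mu(\mu-1)\theta\big]\rho\theta'=\theta(\mu\theta-\gamma)\big((\mu-1)\theta-\gamma+1\big)+\frac{\rho^2}{U^3(\gamma-1+m\theta)} .
\end{equation}
Suppose that $\theta$ first reaches $\theta_*$ at $\rho_1>0$, and put $U_1=U(\rho_1)$, $U_1'=U'(\rho_1)$. On $[0,\rho_1]$,
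\[
U''\ge\frac c{U_1(U_1+m\rho U_1')},
\]
with $c$ independent of $m$. Integration gives $mU_1U_1'^2\ge c\log(1+m\theta_*)$. Since $U_1'=\theta_*U_1/\rho_1$, the last term of \eqref{theta} is at most $C/\log m$ at $\rho_1$. The other term on the right is a negative constant there. So $\theta'(\rho_1)<0$ for large $m$, a contradiction. This proves the claim, and we now fix $m$.

For $X=(X_1,X'',s)\in\R\times\R^{n-3}\times(0,\infty)$, put
\[
V(X)=s^\gamma U(\rho)+\frac{|X''|^2}{2s},\qquad\rho=\frac{X_1}{s^\mu},\qquad b=m+\mu-1 .
\]
Direct calculation gives
\begin{gather*}
\det D^2V=s^{2\gamma-2\mu-n+1}\Big\{\big[\gamma(\gamma-1)U-\mu(\mu-1)\rho U'\big]U''-(\gamma-\mu)^2U'^2\Big\},\\
X\cdot DV-V+bX_1V_1=s^\gamma\big[(\gamma-1)U+m\rho U'\big].
\end{gather*}
Thus $D^2V>0$. Since $3\gamma-2\mu=n-1$, equation \eqref{ode} shows that the product of these two expressions is $1$.

In the convex set $\omega=\{V<s\}$ we have $s<1$, $|X''|<\sqrt2\,s$ and $U<s^{1-\gamma}$. As $U\ge c|\rho|$, we also have $|X_1|\le Cs^{\mu+1-\gamma}$, so $\omega$ is bounded. For $|\rho|\ge1$ the claim gives $U\le C|\rho|^{(\gamma-1)/(\mu-1)}$, whence
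\[
|U'|\le\theta_*U/|\rho|\le CU^{(\gamma-\mu)/(\gamma-1)}\le Cs^{\mu-\gamma}.
\]
So $V_1=s^{\gamma-\mu}U'$ is bounded in $\omega$. Also $|V_s|\le CV/s\le C$. Hence $DV$ is bounded in $\omega$.

Let $k''=-k^{n-1}$, $k(0)=1$, $k'(0)=0$, and let $\pm t_0$ be the zeros of $k$ nearest to the origin. With $k=k(x_n)$ and $X=x'/k$, put
\[
u=kV(X),\qquad u_0=x_{n-1},\qquad A=-b\,k^{n-2}x_1p_1\,e_n\otimes e_n,
\]
and $\Omega=\{|x_n|<t_0,\ X\in\omega\}$. The domain $\Omega$ is bounded and convex, $Du$ is bounded, and $u=u_0$ on $\partial\Omega$. The $x'$ block of $w[u]$ is $k^{-1}D^2V$, and its Schur complement is
\[
k''(V-X\cdot DV)+bk^{n-1}X_1V_1=k^{n-1}(X\cdot DV-V+bX_1V_1).
\]
Hence $w[u]>0$ and $\det w[u]=1$. Also $w[u_0]=0$, and
\[
\mathcal L(|x|^2/2)=w^{ii}+bk^{n-2}x_1^2w^{nn}\ge w^{ii}.
\]
At the point $x=se_{n-1}$ we have $u_0-u=s-s^\gamma$ and $u_{11}=U''(0)s^{-\beta_0}$. Letting $s\to0$ proves (iii).
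\end{proof}

\begin{remark}
Thus neither the barrier nor the alternative of monotonicity or small diameter can be dropped from \cite[Theorem 2.1]{T23}. Even when $A$ is independent of $u$ and a barrier exists, the exponent cannot be bounded independently of the dimension. We do not know whether, under the hypotheses of that theorem, it can be bounded in terms of $n$ alone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FKM} Figalli, A., Kim, Y.-H., McCann, R.J.: H\"older continuity and injectivity of optimal maps. Arch. Ration. Mech. Anal. \textbf{209}, 747--795 (2013)

\bibitem{GK} Guillen, N., Kitagawa, J.: Pointwise estimates and regularity in geometric optics and other generated Jacobian equations. Comm. Pure Appl. Math. \textbf{70}, 1146--1220 (2017)

\bibitem{HLT} Hung, J.-Y., Liu, J., Trudinger, N.S.: A new approach to interior estimates for fully nonlinear elliptic equations. arXiv:2610.15457 (2026)

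\bibitem{JT14} Jiang, F., Trudinger, N.S.: On Pogorelov estimates in optimal transportation and geometric optics. Bull. Math. Sci. \textbf{4}, 407--431 (2014)

\bibitem{JT18} Jiang, F., Trudinger, N.S.: On the second boundary value problem for Monge-Amp\`ere type equations and geometric optics. Arch. Ration. Mech. Anal. \textbf{229}, 547--567 (2018)

\bibitem{JTY} Jiang, F., Trudinger, N.S., Yang, X.-P.: On the Dirichlet problem for Monge-Amp\`ere type equations. Calc. Var. Partial Differential Equations \textbf{49}, 1223--1236 (2014)

\bibitem{LT} Liu, J., Trudinger, N.S.: On Pogorelov estimates for Monge-Amp\`ere type equations. Discrete Contin. Dyn. Syst. \textbf{28}, 1121--1135 (2010)

\bibitem{LTW} Liu, J., Trudinger, N.S., Wang, X.-J.: Interior $C^{2,\alpha}$ regularity for potential functions in optimal transportation. Comm. Partial Differential Equations \textbf{35}, 165--184 (2010)

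\bibitem{Loe} Loeper, G.: On the regularity of solutions of optimal transportation problems. Acta Math. \textbf{202}, 241--283 (2009)

\bibitem{MTW} Ma, X.-N., Trudinger, N.S., Wang, X.-J.: Regularity of potential functions of the optimal transportation problem. Arch. Ration. Mech. Anal. \textbf{177}, 151--183 (2005)

\bibitem{Pog} Pogorelov, A.V.: The Minkowski Multidimensional Problem. Winston, Washington, D.C. (1978)

\bibitem{Ra21} Rankin, C.: Strict $g$-convexity for generated Jacobian equations with applications to global regularity. arXiv:2111.00448 (2021)

\bibitem{Ra22} Rankin, C.: First and second derivative H\"older estimates for generated Jacobian equations. arXiv:2204.07917 (2022)

\bibitem{T14} Trudinger, N.S.: On the local theory of prescribed Jacobian equations. Discrete Contin. Dyn. Syst. \textbf{34}, 1663--1681 (2014)

\bibitem{T21} Trudinger, N.S.: On the local theory of prescribed Jacobian equations revisited. Math. Eng. \textbf{3}, 1--17 (2021)

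\bibitem{T23} Trudinger, N.S.: A note on second derivative estimates for Monge-Amp\`ere type equations. Adv. Nonlinear Stud. (2023), doi:10.1515/ans-2022-0036. Numbering refers to arXiv:2204.01039.

\bibitem{TW} Trudinger, N.S., Wang, X.-J.: On the second boundary value problem for Monge-Amp\`ere type equations and optimal transportation. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8}, 143--174 (2009)

\end{thebibliography}
\end{document}
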